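# Sharp pathwise Gaussian approximation of the symmetric exclusion process in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We couple the whole trajectory of the non-equilibrium fluctuation field of the symmetric simple exclusion process, on a torus with $N^d$ sites, to a Gaussian process. For every product initial law, the distance to the Gaussian process with the same covariance is $O(N^{-d/2})$ in every $L^p$. For regular initial profiles, the distance to the limiting Ornstein–Uhlenbeck process is $O(N^{-\min(d/2,2)})$. Both rates are optimal, as are the Sobolev thresholds above which they hold. The best earlier results, due to Gess and Konarovskyi, bound weak errors of $C^3$ functionals. Their exponents are $\min(d/2,2)$ for an $N$-dependent Gaussian process and $\min(d/2,1)$ for the limit.

## 1. Results

### 1.1 Setting

Fix $d\ge1$ and $T>0$. For $N\ge3$ let $\Lambda=N^{-1}\mathbb Z^d/\mathbb Z^d\subset\mathbb T^d=\mathbb R^d/\mathbb Z^d$. The symmetric simple exclusion process $\eta_t\in\{0,1\}^\Lambda$ exchanges the occupations across each nearest-neighbour bond at rate $N^2/2$. Its initial law is always a product measure. Put $\rho^N_t=\mathbb E\eta_t$ and
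$$\zeta^N_t=N^{-d/2}\sum_{x\in\Lambda}\big(\eta_t(x)-\rho^N_t(x)\big)\delta_x .$$

Write $e_k(x)=e^{2\pi i k\cdot x}$, $\hat f(k)=\langle f,e_{-k}\rangle$, $\langle k\rangle=(1+|k|^2)^{1/2}$ and $\chi(u)=u(1-u)$. The $L^p$ norm of a random variable is $\|\cdot\|_p$. Set
$$\|f\|_{H^s}^2=\sum_{k\in\mathbb Z^d}\langle k\rangle^{2s}|\hat f(k)|^2,\qquad \mathsf d_s(f,g)=\sup_{t\le T}\|f_t-g_t\|_{H^{-s}} .$$

We compare $\zeta^N$ with two processes. The first is $Y^N$, the continuous centred Gaussian process with the same covariance as $\zeta^N$. It solves the linear lattice equation (6.1).

The second is defined when
$$\rho^N_0=\rho_0|_\Lambda,\qquad \rho_0:\mathbb T^d\to[0,1]\text{ is continuous},\qquad \sum_k\langle k\rangle^4|\hat\rho_0(k)|<\infty. \tag{A}$$
It is the Ornstein–Uhlenbeck process $\zeta$ given by
$$\partial_t\rho_t=\tfrac12\Delta\rho_t,\qquad d\zeta_t=\tfrac12\Delta\zeta_t\,dt+\nabla\cdot\big(\sqrt{\chi(\rho_t)}\,d\mathcal W_t\big).$$
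Here $d\mathcal W$ is vector-valued space-time white noise, and $\zeta_0$ is an independent white noise with variance density $\chi(\rho_0)$.

### 1.2 Previous results

The convergence $\zeta^N\to\zeta$ in law is classical [R]. Gess and Konarovskyi obtained two quantitative versions, both for sufficiently smooth $\rho_0$.

Theorem 1.1 of [GK1] bounds the weak error at a fixed time by $CN^{-\min(d/2,1)}$. The test functions are $C^3$ on $H^{-s}$, $s>d+3$, with Hilbert–Schmidt second derivative. The setting there is ours with $N$ odd, space dilated by $2\pi$, and trigonometrically interpolated fields.

Theorem 1.1 of [GK2] is the strongest result I know. It treats $C^3$ functionals of the trajectory in $H^{-s}$, under conditions that force $s>d+5$.

- Against $\zeta$, it gives the rate $N^{-\min(d/2,1)}$.
- Against an $N$-dependent modified Ornstein–Uhlenbeck process, it gives $N^{-\min(d/2,2)}$.
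- It reaches $N^{-d/2}$ for $d\ge5$ only after adding a correction term, which is an expectation over the particle system. Without this term, [GK2] exhibits weak errors of order $N^{-2}$.

### 1.3 New results

**Theorem 1.** For every $N\ge3$ and every product initial law, including deterministic ones, there is a coupling of $\eta$ and $Y^N$ such that
$$\|\mathsf d_s(\zeta^N,Y^N)\|_p\le CN^{-\theta}\qquad\text{for all }p<\infty,\quad 0\le\theta\le \tfrac d2,\quad s>\tfrac d2+\theta .$$
The constant depends only on $d,T,p,s,\theta$. In particular, the rate is $N^{-d/2}$ for $s>d$.

**Theorem 2.** Assume (A) and let $\gamma=\min(d/2,2)$. For every $N\ge3$ there is a coupling of $\eta$ and $\zeta$ such that
$$\|\mathsf d_s(\zeta^N,\zeta)\|_p\le CN^{-\theta}\qquad\text{for all }p<\infty,\quad 0\le\theta\le\gamma,\quad s>\tfrac d2+\theta .$$
The constant may also depend on $\rho_0$, which is allowed to take the values $0$ and $1$.

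**Theorem 3 (optimality).** Assume (A), with $\rho_0$ not identically $0$ or $1$, and let $s>d/2$. There is $c>0$ such that the following hold for all large $N$ and all couplings.

1. For every $t$ and every Gaussian element $G$ of $H^{-s}$, we have $\mathbb E\|\zeta^N_t-G\|_{H^{-s}}\ge cN^{-\min(d/2,\,s-d/2)}$.
2. We have $\mathbb E\,\mathsf d_s(\zeta^N,\zeta)\ge cN^{-\min(\gamma,\,s-d/2)}$.

Thus the bounds match up to constants for $s>d$ in Theorem 1 and for $s>d/2+\gamma$ in Theorem 2. For all other $s>d/2$ they match up to a factor $N^\varepsilon$.

The upper bounds apply at once to weak errors of Lipschitz functionals of the trajectory. They also strengthen the main theorem of [GK1] in its original form. For odd $N$, let $\mathrm{ex}\,\rho^N_t$ be the trigonometric interpolation of $\rho^N_t$. Let $\mathrm{ex}\,\zeta^N_t$ be the projection of $\zeta^N_t$ onto the frequencies $|k|_\infty<N/2$.

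**Corollary 4.** Assume (A), $J\ge0$, $\sum_k\langle k\rangle^{J+2}|\hat\rho_0(k)|<\infty$ and $s>d/2+\gamma$. For every Lipschitz $F:H^J\times H^{-s}\to\mathbb R$,
$$\sup_{t\le T}\big|\mathbb EF(\mathrm{ex}\,\rho^N_t,\mathrm{ex}\,\zeta^N_t)-\mathbb EF(\rho_t,\zeta_t)\big|\le C\,\mathrm{Lip}(F)\,N^{-\min(d/2,2)} .$$

These hypotheses are weaker than those of [GK1]. In particular, the rate called optimal in Remark 1.2 of its arXiv version can be improved when $d\ge3$.

Compared with [GK2], the exponent improves for $d\ge3$ against the limit, and for $d\ge5$ against an $N$-dependent Gaussian process. In every dimension, smooth weak errors are replaced by a pathwise coupling, with the optimal Sobolev threshold.

### 1.4 Method and credit

Section 3 couples the initial data by a filtering construction, in the spirit of Eldan, Mikulincer and Zhai [EMZ]. Its drift is estimated with exchangeable pairs and Hermite expansions, an idea of Bonis [B].

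Section 4 replaces the jump noise by Gaussian noise continuously in time, and bounds the transport cost of this Lindeberg scheme; compare Zhai [Z]. Each jump is spread into the future over all time scales. This plays the role of the dyadic scheme of Komlós, Major and Tusnády [KMT]. An auxiliary noise in that section is borrowed from the binary-tree mechanism of differential privacy [DNPR].

Both couplings use a space of test functions that is an algebra. This removes any need for a lower bound on the variances.

## 2. Tools

Throughout, $p\ge2$. Couplings are combined by sampling from regular conditional laws, which we call gluing. Besides textbook inequalities, we use three results.

**Negative association** [BBL, Theorems 4.9 and 5.2]. For a product initial law, $\eta_t$ is negatively associated: increasing functions of disjoint sets of coordinates have nonpositive covariance. Hence a family of increasing functions of pairwise disjoint sets of coordinates is again negatively associated.

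**Rosenthal's inequality** [S]. If $\xi_i$ are centred and negatively associated, for example independent, then
$$\Big\|\sum\xi_i\Big\|_p\le C_p\Big[\Big(\sum\mathbb E\xi_i^2\Big)^{1/2}+\Big(\sum\mathbb E|\xi_i|^p\Big)^{1/p}\Big].$$

**Superposition principle** [AGS, Theorem 8.2.1]. Suppose a weakly continuous curve of probability measures on a Euclidean space solves $\partial_r\mu_r+\operatorname{div}(v_r\mu_r)=0$, with $\iint|v_r|^2d\mu_r\,dr<\infty$. Then there is a random absolutely continuous curve $V^*$ with $V^*_r\sim\mu_r$ for all $r$ and $\dot V^*_r=v_r(V^*_r)$ for almost all $r$.

### Multiplicative families

Call a finite family $(\kappa_i)_{i\in I}$ in a Euclidean space $\mathcal H$ *multiplicative* if
$$\Big|\sum_i f_i\,\kappa_i^{\otimes m}\Big|\le\Big|\sum_i f_i\,\kappa_i\Big|\qquad\text{for all }m\ge1,\ f\in\mathbb R^I .$$
Tensors carry the Hilbert–Schmidt norm. The condition implies $|\kappa_i|\le1$.

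For $\psi\in\mathcal H$ write $\psi(i)=\langle\psi,\kappa_i\rangle$. Given weights $a_i\ge0$, put $S=\sum_ia_i\,\kappa_i\otimes\kappa_i$. Then
$$\sum_ia_i\psi(i)\kappa_i=S\psi,\qquad \sum_ia_i\psi(i)^2+\max_i\psi(i)^2\le|(1+S)^{1/2}\psi|^2. \tag{2.1}$$

Say that centred variables $(\xi_i)$ satisfy $\mathrm R(a,K)$ if, for all $p\ge2$ and $f\in\mathbb R^I$,
$$\Big\|\sum f_i\xi_i\Big\|_p\le C_pK\Big[\Big(\sum a_if_i^2\Big)^{1/2}+\Big(\sum a_i|f_i|^p\Big)^{1/p}\Big].$$
In that case, for any random vector $(F_i)$ independent of $(\xi_i)$, conditioning and Minkowski's inequality give
$$\Big\|\sum F_i\xi_i\Big\|_p\le C_pK\Big(\sum a_i\|F_i\|_p^2+\max_i\|F_i\|_p^2\Big)^{1/2}. \tag{2.2}$$

Let $Z$ be a standard Gaussian vector in a Euclidean space $\mathcal X$. Write the chaos expansion of the Cameron–Martin density as
$$\mathcal E(u)=e^{\langle u,Z\rangle-|u|^2/2}=\sum_{m\ge0}\mathcal E_m(u),$$
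so that $\mathcal E_1(u)=\langle u,Z\rangle$. For a set $\mathcal M$ of integers put $\mathcal E_{\mathcal M}=\sum_{m\in\mathcal M}\mathcal E_m$.

**Lemma 5.** Let $(\kappa_i)$ be multiplicative, and let $U:\mathcal H\to\mathcal X$ be linear with norm at most $\delta\le1$. Let $\min\mathcal M=j\ge1$. Let $(\xi_i)$ satisfy $\mathrm R(a,K)$ and be independent of $Z$. Then
$$\Big\|\sum_ia_i\psi(i)\mathcal E_{\mathcal M}(U\kappa_i)\Big\|_p\le C_p\delta^j|S\psi|,$$
$$\Big\|\sum_i\xi_i\psi(i)\mathcal E_{\mathcal M}(U\kappa_i)\Big\|_p\le C_pK\delta^j|(1+S)^{1/2}\psi| .$$

*Proof.* Gaussian hypercontractivity and multiplicativity give
$$\Big\|\sum f_i\mathcal E_m(U\kappa_i)\Big\|_p\le\frac{(p-1)^{m/2}}{\sqrt{m!}}\Big|U^{\otimes m}\sum f_i\kappa_i^{\otimes m}\Big|\le\frac{(p-1)^{m/2}\delta^m}{\sqrt{m!}}\Big|\sum f_i\kappa_i\Big| .$$
Sum over $m\in\mathcal M$. The choice $f_i=a_i\psi(i)$ gives the first bound. Taking a single nonzero $f_i$ gives $\|\mathcal E_{\mathcal M}(U\kappa_i)\|_p\le C_p\delta^j$, and the second bound follows from (2.2) and (2.1). ∎

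## 3. Coupling independent Bernoulli variables

**Proposition 6.** Let $(\kappa_i)$ be multiplicative. Let $\eta_i$ be independent Bernoulli variables with variances $a_i$, and put $X=\sum_i(\eta_i-\mathbb E\eta_i)\kappa_i$. There is a coupling of $X$ with a centred Gaussian vector $Y$ of covariance $S$ such that
$$\|\langle\phi,X-Y\rangle\|_p\le C_p|\phi|\qquad\text{for all }\phi\in\mathcal H,\ p\ge2 .$$

*Proof.* **Step 1: construction.** Let $B$ be an independent standard Brownian motion in $\mathcal H$. Observe $O_t=tX+B_t$ for $t\le1$, and let $(\mathcal G_t)$ be the filtration of $O$. By Bayes' formula, $m_t=\mathbb E[X\mid\mathcal G_t]$ is a function of $O_t$. The innovation process $\bar B_t=O_t-\int_0^tm_u\,du$ is a standard Brownian motion.

Put $R_t=(1+tS)^{-1}$ and
$$v_t=(1+tS)m_t-SO_t=\mathbb E[X-SB_t\mid\mathcal G_t]=\mathbb E[X-SB_t\mid O_t].$$
The middle conditional expectation shows that $v$ is a martingale, and $v_0=0$. Since $\dot R_t=-SR_t^2$,
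$$d(SR_tO_t)=SR_t\,d\bar B_t+SR_t^2v_t\,dt .$$

With a further independent standard Gaussian vector $Z'$, define
$$Y=\int_0^1SR_t\,d\bar B_t+(SR_1)^{1/2}Z'.$$
Its covariance is $\int_0^1S^2R_t^2\,dt+SR_1=S$. Using $SR_1=1-R_1$, we obtain
$$X-Y=R_1X-SR_1B_1-(SR_1)^{1/2}Z'+\int_0^1SR_t^2v_t\,dt. \tag{3.1}$$
The first term obeys the required bound by Rosenthal's inequality and (2.1). The next two do so because $\|SR_1\|\le1$. It remains to bound the integral.

**Step 2: the drift.** Let $\eta'$ be an independent copy of $\eta$ and put $\epsilon_i=\eta_i'-\eta_i$. Then $\mathbb P(\epsilon_i=1)=\mathbb P(\epsilon_i=-1)=a_i$. Define $\mathcal E$ using $Z=B_t/\sqrt t$.

For bounded $f$, exchange $\eta_i$ with $\eta_i'$ and then apply the Cameron–Martin formula:
$$\begin{aligned}\mathbb E[(\eta_i-\mathbb E\eta_i)f(O_t)]&=\tfrac12\mathbb E\big[\epsilon_i\big(f(O_t+t\epsilon_i\kappa_i)-f(O_t)\big)\big]\\&=\tfrac12\mathbb E\big[\epsilon_i\,\mathcal E_{\ge1}(\epsilon_i\sqrt t\,\kappa_i)f(O_t)\big].\end{aligned}$$
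Hence $\langle\psi,v_t\rangle$ is the conditional expectation, given $O_t$, of
$$\frac12\sum_{\pm}\pm\sum_i(1_{\{\epsilon_i=\pm1\}}-a_i)\,\psi(i)\,\mathcal E_{\ge1}(\pm\sqrt t\,\kappa_i)+\sum_ia_i\psi(i)\,\mathcal E_{\{3,5,7,\dots\}}(\sqrt t\,\kappa_i).$$
In the last sum, the even chaoses have cancelled between the two signs, and the first chaos has cancelled against $\langle S\psi,B_t\rangle$. Lemma 5 now gives
$$\|\langle\psi,v_t\rangle\|_p\le C_p|\psi|_{(t)},\qquad |\psi|_{(t)}^2:=\langle\psi,(t+tS+t^3S^2)\psi\rangle. \tag{3.2}$$

**Step 3: summation.** Let $t_j=2^{-j}$. The integral in (3.1) equals $\sum_{j\ge0}D_j$, where
$$D_j=\int_{t_{j+1}}^{t_j}SR_t^2(v_t-v_{t_{j+1}})\,dt+(R_{t_j}-R_1)(v_{t_j}-v_{t_{j+1}}).$$
Taken in order of decreasing $j$, these are martingale differences.

All the operators here commute. We have $0\le R_{t_j}-R_1\le R_{t_j}$, and $tSR_t^2\le2R_{t_j}$ for $t\in[t_{j+1},t_j]$. So (3.2) gives $\|\langle\phi,D_j\rangle\|_p\le C_p|R_{t_j}\phi|_{(t_j)}$. By Burkholder's inequality,
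$$\Big\|\sum_j\langle\phi,D_j\rangle\Big\|_p^2\le C_p|\phi|^2\sup_{\mu\ge0}\sum_j\frac{t_j+t_j\mu+t_j^3\mu^2}{(1+t_j\mu)^2}.$$
Each summand is at most $2t_j+t_j\mu/(1+t_j\mu)^2$, so the supremum is finite. ∎

## 4. Coupling jump martingales

Let $(\kappa_i)_{i\in I}$ be multiplicative. Let $\mathcal N_i$ be counting processes on $[0,L]$ without common jumps. Suppose they have intensities $c_i(r)\in[0,1]$ in a filtration whose initial $\sigma$-field $\mathcal F_0$ is finite. Assume that $a_i(r)=\mathbb Ec_i(r)$ is continuous, and that:

- **(D1)** for each $r>0$, the variables $c_i(r)-a_i(r)$ satisfy $\mathrm R(a(r),1+r^{-1/2})$;
- **(D2)** for some $c_0>0$, we have $a_i(r')\ge c_0\,a_i(r)$ whenever $r\le r'\le\min(2r+1,L)$.

Put
$$M_t=\sum_i\Big(\mathcal N_i(t)-\int_0^tc_i(r)\,dr\Big)\kappa_i,\qquad S_r=\sum_ia_i(r)\,\kappa_i\otimes\kappa_i,\qquad Q=(2+L)(2+|I|).$$
Let $W$ be the continuous centred Gaussian process with independent increments and covariance $\int_0^tS_r\,dr$.

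**Proposition 7.** There is a coupling in which $W$ is independent of $\mathcal F_0$ and
$$\big\|\operatorname{osc}_{[t_0,t_1]}\langle\phi,M-W\rangle\big\|_p\le C|\phi|\big(\sqrt{t_1-t_0}+Q^\varepsilon\big)$$
for all $\phi\in\mathcal H$, $p\ge2$, $\varepsilon>0$ and $[t_0,t_1]\subset[0,L]$. The constant depends only on $p$, $\varepsilon$ and the constants in (D1) and (D2).

*Proof.* **Step 1: interpolation.** Let $\nu$ be the least integer with $2^\nu\ge Q$. Put $h=2^{-\nu}L$, $\mathcal T=\{h,2h,\dots,L\}$ and $\mathcal X=\mathcal H^{\mathcal T}$. For $x\in\mathcal X$ we set $x(0)=0$.

Let $\mathcal D$ be the family of dyadic blocks of $\mathcal T$, of sizes $1,2,\dots,2^\nu$. Take a standard Brownian motion $B$ and standard Gaussian vectors $(Z_D)_{D\in\mathcal D}$ in $\mathcal H$, all independent. Define
$$\Xi(t)=B_t+\sqrt{\nu+1}\sum_{D\ni t}Z_D,\qquad t\in\mathcal T .$$

For now, take $W$ and $\Xi$ independent of each other and of the given filtration. Set
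$$G_r=\big(W_t-W_{t\wedge r}+\Xi(t)\big)_{t\in\mathcal T},\qquad V_r=(M_{t\wedge r})_{t\in\mathcal T}+G_r .$$
Thus $V_0=W+\Xi$ and $V_L=M+\Xi$ on the grid.

For a linear form $\Phi(x)=\sum_t\langle\phi_t,x(t)\rangle$, put $\varphi(u)=\sum_{t>u}\phi_t$. Then
$$\operatorname{Var}\Phi(G_r)=\int_r^L\langle\varphi(u),S_u\varphi(u)\rangle\,du+\int_0^L|\varphi(u)|^2du+(\nu+1)\sum_{D\in\mathcal D}\Big|\sum_{t\in D}\phi_t\Big|^2. \tag{4.1}$$
In particular, $G_r$ is nondegenerate. It is a standard Gaussian vector for the Euclidean norm
$$|x|_r=\sup\{\Phi(x):\operatorname{Var}\Phi(G_r)\le1\}.$$
Below, $\mathcal E$ refers to this norm and to $Z=G_r$.

**Step 2: spreading a jump.** Fix $r\in(0,L)\setminus\mathcal T$. Let $A=1+S_r$, whose spectrum lies in $[1,Q]$. Let $\ell_r(t)=\min\big((t-r)_+,\,r+1\big)$. For $z\ge0$ define $U_z:\mathcal H\to\mathcal X$ by
$$(U_z\kappa)(t)=\big(1-e^{-z\ell_r(t)A}\big)\kappa=\int_0^{\ell_r(t)}zAe^{-z\sigma A}\kappa\,d\sigma .$$
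As $z$ runs from $0$ to $\infty$, the vector $U_z\kappa_i$ runs from $0$ to $u_i=(1_{\{t>r\}}\kappa_i)_t$. This is the change in $V_r$ caused by a jump of $\mathcal N_i$ at time $r$.

If $x(t)=\int_0^{\ell_r(t)}f(\sigma)\,d\sigma$, then $\Phi(x)=\int_0^{r+1}\langle\varphi(r+\sigma),f(\sigma)\rangle\,d\sigma$. So (D2), the first two terms of (4.1) and Cauchy–Schwarz give
$$|x|_r^2\le C\int_0^\infty|A^{-1/2}f(\sigma)|^2d\sigma. \tag{4.2}$$
This yields $|U_z\kappa|_r^2\le Cz|\kappa|^2$.

For a second bound, let $(f_\alpha)$ be an orthonormal eigenbasis of $A$. Since $\int_0^\infty z\mu e^{-z\sigma\mu}d\sigma=1$ for $z,\mu>0$,
$$|\Phi(U_z\kappa)|\le\sum_\alpha|\langle\kappa,f_\alpha\rangle|\max_u|\langle\varphi(u),f_\alpha\rangle| .$$
Each set $\{t\in\mathcal T:t>u\}$ is a disjoint union of at most $\nu+1$ dyadic blocks. Hence $\sum_\alpha\max_u\langle\varphi(u),f_\alpha\rangle^2$ is at most the last term of (4.1). Combining the two bounds,
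$$|U_z\kappa|_r\le\min(C\sqrt z,1)\,|\kappa|. \tag{4.3}$$

**Step 3: the velocity.** For $f\in C_c^\infty(\mathcal X)$, Itô's formula gives, for almost every $r$,
$$\frac d{dr}\mathbb Ef(V_r)=\sum_i\mathbb E\Big[c_i\big(f(V_r+u_i)-f(V_r)-Df(V_r)u_i\big)-\tfrac12a_iD^2f(V_r)[u_i,u_i]\Big].$$
Write $\dot U_z=\partial_zU_z$. Then
$$f(V+u_i)-f(V)-Df(V)u_i=\int_0^\infty\big(Df(V+U_z\kappa_i)-Df(V)\big)\dot U_z\kappa_i\,dz,$$
$$\tfrac12D^2f(V)[u_i,u_i]=\int_0^\infty D^2f(V)[\dot U_z\kappa_i,U_z\kappa_i]\,dz .$$
Apply the Cameron–Martin formula to the first line and Gaussian integration by parts to the second, both in the variable $G_r$. This gives $\frac d{dr}\mathbb Ef(V_r)=\mathbb E[Df(V_r)\beta_r]$, where
$$\beta_r=\sum_i\int_0^\infty\dot U_z\kappa_i\,\Big[(c_i-a_i)\mathcal E_1+(c_i-a_i)\mathcal E_{\ge2}+a_i\mathcal E_{\ge2}\Big](U_z\kappa_i)\,dz. \tag{4.4}$$
The same identity holds conditionally on each atom of $\mathcal F_0$.

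In the eigenbasis of $A$, every coordinate of $U_z\kappa_i$ is bounded by $1$ and monotone in $z$. Together with (4.3), this gives $\sup_r\mathbb E|\beta_r|^2<\infty$ in any fixed norm on $\mathcal X$.

On each atom, apply the superposition principle with velocity $\mathbb E[\beta_r\mid V_r,\mathcal F_0]$. We obtain $V_0^*$ and $V_L^*$ having the conditional laws of $V_0$ and $V_L$. By the inequalities of Minkowski and Jensen,
$$\|\Phi(V_L^*-V_0^*)\|_p\le\int_0^L\|\Phi(\beta_r)\|_p\,dr\qquad\text{for all }\Phi,\ p. \tag{4.5}$$
By gluing on each atom, we realize $V_0^*=W+\Xi$ and $V_L^*=M+\Xi'$, where $\Xi'$ has the law of $\Xi$. The process $W$ has the same law on every atom, so it is independent of $\mathcal F_0$. This is our coupling.

**Step 4: increments.** Let $|\phi|=1$ and let $t'<t$ lie in $\mathcal T\cup\{0\}$. Take $\Phi(x)=\langle\phi,x(t)-x(t')\rangle$. Put $\ell=\ell_r(t)$ and $\ell'=\ell_r(t')$. Then $\Phi(\dot U_z\kappa_i)=\psi_z(i)$, where
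$$\psi_z=\psi_z^\ell-\psi_z^{\ell'},\qquad\psi_z^l=lAe^{-zlA}\phi .$$
This vanishes for $r\ge t$, so assume $r<t$.

*The first term of (4.4).* It contributes $\sum_i(c_i-a_i)F_i$, where $F_i=\int\psi_z(i)\mathcal E_1(U_z\kappa_i)\,dz$ is a centred Gaussian variable. By (4.2) and Hilbert's integral inequality,
$$\operatorname{Var}F_i\le C\iint|\psi_z(i)\psi_{z'}(i)|\frac{zz'}{z+z'}\,dz\,dz'\le C\int_0^\infty z^2\psi_z(i)^2dz .$$
Let $g(x)=xe^{-x}$. By the spectral theorem,
$$\int_0^\infty z^2|A^{1/2}\psi_z|^2dz=\int_0^\infty\big(g(\ell x)-g(\ell'x)\big)^2dx\le C\omega(r)^2,$$
where
$$\omega(r)=\begin{cases}\ell^{-1/2},&\ell'=0,\\ \ell'^{-1/2}-\ell^{-1/2},&\ell'>0.\end{cases}$$
The second case follows from $\|\partial_l\,g(l\,\cdot)\|_{L^2(0,\infty)}=Cl^{-3/2}$. By (D1), (2.2) and (2.1), the first term has $L^p$ norm at most $C(1+r^{-1/2})\,\omega(r)$.

*The other two terms.* By Lemma 5 and (4.3), their $L^p$ norms are at most
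$$C(1+r^{-1/2})\int_0^\infty(z\wedge1)|A^{1/2}\psi_z|\,dz\qquad\text{and}\qquad C\int_0^\infty(z\wedge1)|A\psi_z|\,dz .$$
Since the spectrum of $A$ lies in $[1,Q]$, for $\alpha,l>0$ we have
$$\int_0^\infty\|(zlA)^\alpha e^{-zlA}\|\,\frac{dz}z\le C_\alpha\log Q.$$
Taking $\alpha=2$ and $\alpha=3/2$ gives
$$\int_0^\infty z|A\psi^l_z|\,dz\le\frac{C\log Q}{l},\qquad\int_0^\infty\sqrt z\,|A^{1/2}\psi^l_z|\,dz\le\frac{C\log Q}{\sqrt l}.$$

Using also $|A^{1/2}\psi|\le|A\psi|\le Q^{1/2}|A^{1/2}\psi|$, we conclude that
$$\|\Phi(\beta_r)\|_p\le C\omega(r)+C\log Q\sum_{l\in\{\ell,\ell'\},\ l>0}\Big[\min\Big(\frac1l,\sqrt{\frac Ql}\Big)+\frac{1_{\{r\le1\}}}{\sqrt{rl}}\Big]. \tag{4.6}$$

We integrate this in $r$, using $1/\ell_r(t)=\max\big(\frac1{t-r},\frac1{r+1}\big)$.

- For $r<t'$, we have $\omega(r)\le(t'-r)^{-1/2}-(t-r)^{-1/2}$. This integrates to at most $2\sqrt{t-t'}$.
- For $t'<r<t$, we have $\omega(r)\le(t-r)^{-1/2}+(r-t')^{-1/2}$. This integrates to $4\sqrt{t-t'}$.
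- The minimum in (4.6) integrates to at most $C\log Q$.
- The last term in (4.6) integrates to at most $\pi+2$.

Finally, $\operatorname{Var}\Phi(\Xi)\le t-t'+4(\nu+1)^2$. So (4.5) shows that $E_t=\langle\phi,M_t-W_t\rangle$ satisfies
$$\|E_t-E_{t'}\|_q\le C_q\big(\sqrt{t-t'}+\log^2Q\big)\qquad\text{for all }q\ge2. \tag{4.7}$$

**Step 5: the oscillation.** Let $\tau=t_1-t_0$ and $q>p$. Chain dyadically from the first grid point of $[t_0,t_1]$. At scale $2^jh\le\tau$ this uses at most $\tau/(2^jh)$ increments. By (4.7), the oscillation over grid points has $L^q$ norm at most
$$C\sum_{j\ge0:\ 2^jh\le\tau}\Big(\frac\tau{2^jh}\Big)^{1/q}\big(\sqrt{2^jh}+\log^2Q\big)\le C\big(\sqrt\tau+Q^{1/q}\log^2Q\big).$$

Between grid points we use $h|I|\le1$. In one cell, the number of jumps is stochastically dominated by a Poisson variable of mean $1$. The compensator of $\langle\phi,M\rangle$ moves by at most $1$, and $\langle\phi,W\rangle$ gains variance at most $1$. There are at most $2Q$ cells, so the largest oscillation of $E$ within a cell has $L^q$ norm at most $CQ^{1/q}$. Taking $q$ large finishes the proof. ∎

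## 5. Proof of Theorem 1

### 5.1 The test functions

For $k\in\mathbb Z^d/N\mathbb Z^d$, measure $|k|$ by a shortest representative and put
$$b(k)=c_d\,\langle k\rangle^{-d}\log^{-2}(1+\langle k\rangle).$$
In the convolution $(b*b)(k)$, one of the two arguments has length at least $|k|/2$. Since $\sum b\le Cc_d$, we get $b*b\le Cc_d\,b$ uniformly in $N$. Choose $c_d$ so that $b*b\le b$.

Let $\mathcal H_0$ be the space of real functions on $\Lambda$, with norm $|\sum_kf_ke_k|^2=\sum_k|f_k|^2/b(k)$. Evaluation at $x$ is represented by $\kappa_x=\sum_kb(k)e_k(\cdot-x)$. This family is multiplicative, because $b^{*m}\le b$ and
$$\Big|\sum_xf(x)\kappa_x^{\otimes m}\Big|^2=\sum_kb^{*m}(k)\Big|\sum_xf(x)e_k(x)\Big|^2 .$$

Let $I$ be the set of oriented bonds $(x,y)$. Let $\mathcal H$ be the orthogonal sum of $2d$ copies of $\mathcal H_0$, one for each direction. Define $\kappa_{(x,y)}$ to be $\kappa_x$ in the copy labelled by $y-x$. This family is also multiplicative.

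### 5.2 Verification of (D1) and (D2)

In this subsection time is $r=N^2t/2$, so each bond rings at rate $1$. Let $\mathcal N_{(x,y)}$ count the particle jumps from $x$ to $y$. Its intensity is $c_{(x,y)}=\eta(x)(1-\eta(y))$.

Put $u=\rho^N_r(x)$ and $v=1-\rho^N_r(y)$. We claim that
$$uv\le a_{(x,y)}(r)\le\min(u,v)\le C(1+r^{-1})\,uv. \tag{5.1}$$
The first inequality follows from negative association, and the second is immediate. For the third, let $p_\sigma$ be the random walk kernel at time $\sigma=r\wedge1$. Then
$$u\ge p_\sigma(x,y)\,\rho^N_{r-\sigma}(y),\qquad v\ge p_\sigma(y,y)\big(1-\rho^N_{r-\sigma}(y)\big).$$
Hence $u+v\ge c\sigma$. Now use $\min(u,v)\le2uv/(u+v)$.

**(D1).** Write $c_{(x,y)}=g-g'$, where
$$(g,g')=\begin{cases}\big(\eta(x),\ \eta(x)\eta(y)\big),&u\le v,\\ \big(-(1-\eta(x))(1-\eta(y)),\ -(1-\eta(y))\big),&u>v.\end{cases}$$
Both functions are increasing in $\eta$. Their centred absolute moments of every order at least $1$ are bounded by $2\min(u,v)$.

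Split the oriented bonds into $C_d$ classes of pairwise vertex-disjoint bonds. Split each class further by the sign of the coefficient $f_i$. In each class, the variables $|f_i|g_i$ are negatively associated, and so are the $|f_i|g_i'$. Rosenthal's inequality and (5.1) give (D1).

**(D2).** Suppose first that $r\le1$. With probability at least $e^{-8d}$, independently of the past, no bond touching $x$ or $y$ rings during $(r,r']$. This proves (D2) in that case.

Now let $r\ge1$. By (5.1), $a_{(x,y)}$ is comparable to $uv$. Both $u$ and $v$ are averages of nonnegative initial data against $p_r$. So it suffices to show $p_{r'}\ge c\,p_r$ pointwise.

By taking products and periodizing, it is enough to treat the kernel $\pi_r$ on $\mathbb Z$. This kernel is symmetric and nonincreasing in $|x|$. For $x\ge\sqrt{r+1}$, Chebyshev's inequality gives
$$\pi_{r'}(x)\ge\pi_r(x)\sum_{y=0}^{2x}\pi_{r'-r}(y)\ge\tfrac14\pi_r(x).$$
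For $|x|<\sqrt{r+1}$, both $\pi_r(x)$ and $\pi_{r'}(x)$ are comparable to $r^{-1/2}$, by the local limit theorem. This proves (D2).

### 5.3 From the noise to the field

We need one elementary bound. Let $\lambda\ge1$. Suppose a càdlàg process $E$ has oscillation at most $\delta$ in $L^q$ on every subinterval of $[0,T]$ of length at most $1/\lambda$. Then
$$\Big\|\sup_{t\le T}\Big|\int_0^te^{-\lambda(t-u)}dE_u\Big|\Big\|_q\le C(1+\lambda T)^{1/q}\delta. \tag{5.2}$$
Here the integral is defined pathwise by integration by parts. To prove (5.2), cut $[0,T]$ into at most $1+\lambda T$ consecutive intervals of length $1/\lambda$, the last possibly shorter. Integrating by parts on each and summing a geometric series bounds the integral by $C$ times the largest oscillation.

Return to the original time scale. Put
$$\lambda_k=2N^2\sum_j\sin^2(\pi k_j/N),\qquad\phi_k(x,y)=e_{-k}(y)-e_{-k}(x).$$
Complex test functions are handled through their real and imaginary parts. Dynkin's formula reads
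$$d\hat\zeta^N_t(k)=-\lambda_k\hat\zeta^N_t(k)\,dt+N^{-d/2}\,d\langle\phi_k,M_{N^2t/2}\rangle. \tag{5.3}$$

Apply Proposition 7 with $L=N^2T/2$, so that $Q\le CN^{d+2}$. Then, given $\eta_0$ and using fresh randomness, apply Proposition 6 in $\mathcal H_0$. The resulting Gaussian initial datum is independent of $W$.

Solve (5.3) with this initial datum and with $W$ in place of $M$. The martingale $M$ has the same covariance as $W$ and is uncorrelated with $\eta_0$. So the solution has the law of $Y^N$, and we denote it by $Y^N$.

Let $|k|_\infty\le N/2$ and $0<\varepsilon<1$. By Proposition 6, the initial error in mode $k$ is at most $CN^{-d/2}b(k)^{-1/2}$ in $L^p$. The mode $k=0$ is constant in time.

For $k\ne0$ we have $8|k|^2\le\lambda_k\le2\pi^2|k|^2$ and $|\phi_k|\le C(|k|/N)\,b(k)^{-1/2}$. By Proposition 7, on an interval of length $1/\lambda_k$ the difference of the two noise terms oscillates in $L^q$ by at most
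$$CN^{-d/2}b(k)^{-1/2}\,\frac{|k|}N\Big(\frac N{|k|}+N^\varepsilon\Big)\le CN^{-d/2}b(k)^{-1/2}\langle k\rangle^\varepsilon .$$
Apply (5.2) with $q$ large. Both fields are $N$-periodic in $k$. After renaming $\varepsilon$, we obtain for all $k\in\mathbb Z^d$ and $\varepsilon>0$
$$\Big\|\sup_{t\le T}|\hat\zeta^N_t(k)-\hat Y^N_t(k)|\Big\|_p\le C\langle k\rangle^\varepsilon\min\Big(1,\frac{\langle k\rangle}N\Big)^{d/2}. \tag{5.4}$$

For $\theta\le d/2$, Minkowski's inequality now gives
$$\|\mathsf d_s(\zeta^N,Y^N)\|_p^2\le CN^{-2\theta}\sum_k\langle k\rangle^{2(\theta+\varepsilon-s)}. \tag{5.5}$$
The sum is finite when $s>d/2+\theta$ and $\varepsilon$ is small. This proves Theorem 1. ∎

## 6. Proofs of Theorem 2 and Corollary 4

Assume (A). We may suppose that $\rho_0$ is not identically $0$ or $1$, so that $0<\rho_t<1$ for $t>0$.

Let $\Lambda_j$ be the set of midpoints of the bonds in direction $j$. For a bond $\{x,y\}$ with midpoint $m$, put $q_t(m)=\frac12\mathbb E(\eta_t(x)-\eta_t(y))^2$. Combining the two orientations of each bond, the equation for $Y^N$ becomes
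$$d\hat Y^N_t(k)=-\lambda_k\hat Y^N_t(k)\,dt-i\sum_j2N\sin(\pi k_j/N)\,dw_j(e_{-k}), \tag{6.1}$$
where, with independent Brownian motions $B_m$,
$$dw_j(f)=N^{-d/2}\sum_{m\in\Lambda_j}f(m)\sqrt{q_t(m)}\,dB_m .$$

The limit $\zeta$ solves the same equation with three changes. The rate $\lambda_k$ becomes $\mu_k=2\pi^2|k|^2$, and $2N\sin(\pi k_j/N)$ becomes $2\pi k_j$. The noises $w_j$ become independent noises $w_j^\infty$, for which $w_j^\infty(f)$ has variance rate $\int\chi(\rho_t)f^2$.

### 6.1 The noise coefficients

Let $\delta_N=N^{-1}$ for $d\le2$ and $\delta_N=N^{-2}$ for $d\ge3$.

**Lemma 8.** For each $j$,
$$\int_0^TN^{-d}\sum_{m\in\Lambda_j}\Big(\sqrt{q_t(m)}-\sqrt{\chi(\rho_t(m))}\Big)^2dt\le C\delta_N^2 .$$

*Proof.* We use two elementary facts. First, a nonnegative $C^2$ function on $\mathbb T^d$ satisfies $|\nabla f|^2\le2\|\nabla^2f\|_\infty f$. Second, for $u,\alpha,\beta\ge0$ and $v>0$,
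$$|u-v|\le\alpha+\beta\quad\Longrightarrow\quad(\sqrt u-\sqrt v)^2\le4\alpha^2/v+2\beta. \tag{6.2}$$
To check (6.2), treat the cases $\alpha\ge\beta$ and $\alpha<\beta$ separately.

Put $\bar\rho=\frac12(\rho^N_t(x)+\rho^N_t(y))$. We compare $q_t(m)$ with $\chi(\bar\rho)$, and then $\bar\rho$ with $\rho_t(m)$.

**Step 1: correlations.** We have
$$q_t(m)=\chi(\bar\rho)+\tfrac14\big(\rho^N_t(x)-\rho^N_t(y)\big)^2-\operatorname{Cov}(\eta_t(x),\eta_t(y)).$$
Let $P_t$ be the random walk semigroup, with kernel $p_t$, and let $p_t^*=\max p_t$. Put
$$\Gamma_t(x)=N^2\sum_{x'\sim x}\big(\rho^N_t(x')-\rho^N_t(x)\big)^2.$$
The first fact, applied to $\rho_0$ and $1-\rho_0$, gives $\Gamma_0\le C(\chi(\rho_0)+N^{-2})$. By translation invariance and Jensen's inequality,
$$P_{t-u}\Gamma_u\le P_t\Gamma_0\le C\big(\chi(\rho^N_t)+N^{-2}\big),\qquad u\le t. \tag{6.3}$$

Let $\Pi_t$ be the transition kernel of the exclusion process with two unlabelled particles. The standard equation for the two-point function ([R]; [GK1, Appendix C]) gives
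$$-\operatorname{Cov}(\eta_t(x),\eta_t(y))=\frac{N^2}2\int_0^t\sum_{\text{bonds }\{x',y'\}}\Pi_{t-u}(\{x,y\},\{x',y'\})\big(\rho^N_u(x')-\rho^N_u(y')\big)^2du .$$
Negative association for the process started from $\{x,y\}$ gives
$$\Pi_t(\{x,y\},\{x',y'\})\le2p_t^*\big(p_t(x,x')+p_t(y,x')\big).$$
So the covariance is bounded in absolute value by
$$\int_0^tp^*_{t-u}\big(P_{t-u}\Gamma_u(x)+P_{t-u}\Gamma_u(y)\big)\,du.$$

Summing over $k\in\mathbb Z^d/N\mathbb Z^d$, we have
$$\int_0^Tp_u^*\,du\le N^{-d}\Big(T+\sum_{k\ne0}\lambda_k^{-1}\Big)\le C\delta_N.$$
By (6.3) and the concavity of $\chi$, it follows that $|q_t(m)-\chi(\bar\rho)|\le C\delta_N(\chi(\bar\rho)+N^{-2})$. Hence
$$\big(\sqrt{q_t(m)}-\sqrt{\chi(\bar\rho)}\big)^2\le C\delta_N^2 .$$
This follows from (6.2) if $\chi(\bar\rho)>0$, and is immediate otherwise.

**Step 2: the mean.** In Fourier series,
$$\bar\rho=\sum_{k\in\mathbb Z^d}\hat\rho_0(k)\,e^{-\lambda_kt}\cos(\pi k_j/N)\,e_k(m).$$
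Uniformly in $k$ and $t$,
$$e^{-\lambda_kt}\cos\frac{\pi k_j}N=e^{-\mu_kt}\Big(1-\frac{\pi^2k_j^2}{2N^2}+\frac{2\pi^4t}{3N^2}\sum_lk_l^4\Big)+O\Big(\frac{|k|^4}{N^4}\Big).$$
For $|k|_\infty\le N/2$ this follows from Taylor's formula and $\lambda_k\ge8|k|^2$. For other $k$, every displayed term is $O(|k|^4/N^4)$. By (A), therefore,
$$\bar\rho=\rho_t(m)+N^{-2}\Theta_t(m)+O(N^{-4}),\qquad\Theta_t=\tfrac18\partial_j^2\rho_t+\tfrac t{24}\sum_l\partial_l^4\rho_t .$$
In particular $|\bar\rho-\rho_t(m)|\le CN^{-2}$. So the times $t\le N^{-2}$ contribute $O(N^{-4})$ to this part of the comparison.

For later times, apply (6.2) to the pairs $(\bar\rho,\rho_t)$ and $(1-\bar\rho,1-\rho_t)$. This gives
$$\big(\sqrt{\chi(\bar\rho)}-\sqrt{\chi(\rho_t(m))}\big)^2\le CN^{-4}\Big(1+\frac{\Theta_t^2}{\rho_t}+\frac{\Theta_t^2}{1-\rho_t}\Big)(m).$$
By particle–hole symmetry, it remains to prove
$$\int_{N^{-2}\le t\le T}N^{-d}\sum_{m\in\Lambda_j}\frac{\Theta_t(m)^2}{\rho_t(m)}\,dt\le C. \tag{6.4}$$

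**Step 3: Fisher information.** Let $g_t$ be the centred Gaussian density on $\mathbb R^d$ with covariance $t\,\mathrm{Id}$. Put $F_t=|\nabla^2\rho_t|^2/\rho_t$. From $\rho_t=g_{t/2}*\rho_{t/2}$ we get
$$|\Theta_t|\le C\big[(1+|\cdot|^2/t)\,g_{t/2}\big]*|\nabla^2\rho_{t/2}|.$$
Since $(1+|\cdot|^2/t)^2g_{t/2}\le Cg_t$, Cauchy–Schwarz yields $\Theta_t^2\le C\rho_t\,(g_t*F_{t/2})$.

For $t\ge N^{-2}$, the Riemann sums of $g_t$ with mesh $1/N$ are uniformly bounded. So the integrand in (6.4) is at most $C\int_{\mathbb T^d}F_{t/2}$. It suffices to show that $\int_0^\infty\int F_t<\infty$.

Let $w=\log\rho_t$. Integration by parts gives
$$\int\rho_t|\nabla w|^4=-\int\rho_t\big(|\nabla w|^2\Delta w+2\nabla^2w[\nabla w,\nabla w]\big).$$
By Cauchy–Schwarz, $\int\rho_t|\nabla w|^4\le C\int\rho_t|\nabla^2w|^2$. Since $F_t=\rho_t|\nabla^2w+\nabla w\otimes\nabla w|^2$, the classical dissipation identity for Fisher information gives
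$$\int F_t\le C\int\rho_t|\nabla^2w|^2=-C\frac d{dt}\int\frac{|\nabla\rho_t|^2}{\rho_t}.$$
By the first elementary fact, $\int|\nabla\rho_t|^2/\rho_t$ is bounded uniformly in $t>0$. This proves (6.4). ∎

### 6.2 Coupling $Y^N$ with $\zeta$

Define $w_j'$ like $w_j$, with the same $B_m$ but with $\chi(\rho_t(m))$ in place of $q_t(m)$. By Lemma 8, the Gaussian martingale $(w_j-w_j')(e_{-k})$ has total variance $O(\delta_N^2)$, uniformly in $k$.

Let $\mathcal P$ be the space of real trigonometric polynomials with frequencies $|k|_\infty\le N/4$, equipped with the $L^2$ norm. By (A), $\chi(\rho_t)$ is uniformly within $CN^{-4}$ of a trigonometric polynomial with frequencies $|k|_\infty<N/2$. Averaging over any translate of $\Lambda$ integrates all frequencies $|k|_\infty<N$ exactly. Hence
$$\Big|N^{-d}\sum_{m\in\Lambda_j}\chi(\rho_t(m))f(m)^2-\int\chi(\rho_t)f^2\Big|\le CN^{-4}\|f\|_{L^2}^2,\qquad f\in\mathcal P, \tag{6.5}$$
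and the same holds for $\Lambda$.

So the covariance rates of $w_j'$ and $w_j^\infty$ on $\mathcal P$ differ by $O(N^{-4})$ in operator norm. Their square roots differ by $O(N^{-2})$, by the inequality $\|A^{1/2}-A'^{1/2}\|\le\|A-A'\|^{1/2}$ for nonnegative matrices.

Realize the two restrictions to $\mathcal P$ by integrating these square roots against one Brownian motion in $\mathcal P$. Do this independently for each $j$. Couple the initial data in the same way, independently of the noises. Extend to the full fields by gluing.

Applied to each process separately, (5.2) gives, for all $k$,
$$\Big\|\sup_{t\le T}|\hat Y^N_t(k)|\Big\|_p+\Big\|\sup_{t\le T}|\hat\zeta_t(k)|\Big\|_p\le C\langle k\rangle^\varepsilon. \tag{6.6}$$

For $|k|_\infty\le N/4$, the difference $D_t=\hat Y^N_t(k)-\hat\zeta_t(k)$ satisfies $\|D_0\|_p\le CN^{-2}$. It is constant if $k=0$. Otherwise
$$dD_t=-\lambda_kD_t\,dt+(\mu_k-\lambda_k)\hat\zeta_t(k)\,dt+dE_t,$$
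where $E$ is the difference of the noise terms.

Since $|2N\sin(\pi k_j/N)-2\pi k_j|\le C|k|^3N^{-2}$, the $L^q$ oscillation of $E$ on an interval of length $1/\lambda_k$ is at most
$$C\big(|k|\delta_N+|k|^2N^{-2}\big)\le C(|k|/N)^\gamma .$$
Also $|\mu_k-\lambda_k|/\lambda_k\le C|k|^2N^{-2}$.

Use (5.2) and (6.6) for these $k$, and (6.6) alone for all other $k$. Glue this coupling to that of Theorem 1 along $Y^N$ and add (5.4). We obtain
$$\Big\|\sup_{t\le T}|\hat\zeta^N_t(k)-\hat\zeta_t(k)|\Big\|_p\le C\langle k\rangle^\varepsilon\min\Big(1,\frac{\langle k\rangle}N\Big)^\gamma,\qquad k\in\mathbb Z^d. \tag{6.7}$$
Summing as in (5.5) proves Theorem 2. ∎

**Proof of Corollary 4.** By (6.6), the bound (6.7) also holds with $\mathrm{ex}\,\zeta^N$ in place of $\zeta^N$. Hence so does Theorem 2.

For the mean, let $[k]$ be the shortest representative of $k$ modulo $N$. Then $\mathrm{ex}\,\rho^N_t=\sum_k\hat\rho_0(k)e^{-\lambda_kt}e_{[k]}$. Treating the cases $[k]=k$ and $[k]\ne k$ separately gives
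$$\|e^{-\lambda_kt}e_{[k]}-e^{-\mu_kt}e_k\|_{H^J}\le C\langle k\rangle^{J+2}N^{-2}.$$
Therefore $\|\mathrm{ex}\,\rho^N_t-\rho_t\|_{H^J}\le CN^{-2}$, and the corollary follows. ∎

## 7. Proof of Theorem 3

**Part 1.** Let $U$ be an integer-valued random variable with $\inf_{a\in\mathbb R}\mathbb E|U-a|\ge\delta>0$. For every real Gaussian variable $g$ and every coupling,
$$\mathbb E|U-g|\ge c(\delta)>0. \tag{7.1}$$
Indeed, if $g$ has standard deviation at most $\delta/2$, this follows from the triangle inequality. Otherwise $\mathbb E\operatorname{dist}(g,\mathbb Z)\ge c(\delta)$.

By Jensen's inequality, for large $N$,
$$N^{-d}\sum_x\chi(\rho^N_t(x))\ge N^{-d}\sum_x\chi(\rho_0(x))\ge c.$$
So, with a fixed $\delta$, (7.1) applies to $U=\eta_t(x)$ for a positive fraction of the sites. It also applies to the total particle number $\sum_x\eta_t(x)=\sum_x\eta_0(x)$: condition on all initial occupations but one.

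Let $D=\zeta^N_t-G$. Then $N^{d/2}\hat D(0)$ is the total particle number minus a Gaussian variable. Hence $\mathbb E\|D\|_{H^{-s}}\ge cN^{-d/2}$.

Next put
$$D_x=N^{-d/2}\sum_{k\in\{0,\dots,N-1\}^d}\hat D(k)e_k(x),\qquad x\in\Lambda.$$
The real part of $D_x$ is $\eta_t(x)$ minus a Gaussian variable. By Parseval and Cauchy–Schwarz,
$$\|D\|_{H^{-s}}\ge cN^{-s}\Big(\sum_x|D_x|^2\Big)^{1/2}\ge cN^{-s-d/2}\sum_x|D_x| .$$
By (7.1), the expectation is at least $cN^{d/2-s}$. The two bounds together prove Part 1.

**Part 2.** In view of Part 1, it remains to prove the lower bound $cN^{-2}$ for $d\ge5$.

Let $\Phi_t(f)=\langle f_t,\cos2\pi x_1\rangle$, $k=(1,0,\dots,0)$ and $\sigma^2=\int\chi(\rho_0)\cos^2(2\pi x_1)>0$. By the linear equations and (6.5),
$$\operatorname{Cov}(\Phi_0Y^N,\Phi_TY^N)=e^{-\lambda_kT}\big(\sigma^2+O(N^{-4})\big),\qquad\operatorname{Cov}(\Phi_0\zeta,\Phi_T\zeta)=e^{-\mu_kT}\sigma^2 .$$
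Since $\mu_k-\lambda_k\sim\frac23\pi^4N^{-2}$, these covariances differ by at least $cN^{-2}$.

Suppose some coupling has $\mathbb E\,\mathsf d_s(\zeta^N,\zeta)=\delta$. Glue it to the coupling of Theorem 1. By (5.4),
$$\mathbb E|\Phi_tY^N-\Phi_t\zeta|\le C(\delta+N^{-d/2}),\qquad t\in\{0,T\}.$$
A centred Gaussian variable $g$ has standard deviation $\sqrt{\pi/2}\,\mathbb E|g|$. So the standard deviations of $\Phi_0\pm\Phi_T$ under the two Gaussian laws differ by at most $C(\delta+N^{-d/2})$.

These standard deviations are bounded. By polarization, the two covariances also differ by at most $C(\delta+N^{-d/2})$. Since $d\ge5$, this forces $\delta\ge cN^{-2}$ for large $N$. ∎
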